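\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\var}{var}

\begin{document}

\noindent UDC 512.554.5 + 512.572

\begin{center}
\textbf{Varieties of alternative algebras with polynomial growth\\
of codimensions and nilpotency of the commutator ideal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We describe the varieties of alternative algebras over a
field of characteristic 0 whose codimensions grow polynomially. They are the
varieties that contain none of three algebras: the algebra $UT_2$ of upper
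triangular $2\times2$ matrices, the Grassmann algebra $G$, and an explicit
nonassociative algebra $Q$. Equivalent conditions are that the colengths are
bounded, and that all diagrams of the cocharacter differ from a row or a column
by a bounded number of boxes. Thus there are exactly three varieties of
alternative algebras of almost polynomial growth, there is no intermediate
growth, and every solvable variety has polynomial growth. We also prove that the
free algebra of a variety has nilpotent commutator ideal if and only if the
variety contains neither $G$ nor the algebra of $2\times 2$ matrices.

Bibliography: 16 titles.

\textit{Keywords:} alternative algebra, codimension, cocharacter, almost
polynomial growth, commutator ideal, superbimodule.

\section*{Introduction}

All algebras are taken over a field $K$ of characteristic 0 and need not have a
unit. The word \textit{variety} means a variety of alternative algebras unless
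another class is named. We use the following notation:

$[a,b]=ab-ba$, $a\circ b=ab+ba$ and $(a,b,c)=(ab)c-a(bc)$;

$I(A)$ is the ideal of an algebra $A$ generated by all commutators, and
$\var A$ is the variety generated by $A$;

$M_2(K)$ and $UT_2$ are the algebras of all and of upper triangular $2\times2$
matrices;

$G=G_0\oplus G_1$ is the unital Grassmann algebra on generators $e_1,e_2,\dots$;

$c_n(\V)$, the $n$th \textit{codimension} of a variety $\V$, is the dimension of
the space of multilinear elements in $x_1,\dots,x_n$ of the free algebra of $\V$;

$\sum_{\lambda\vdash n}m_\lambda\chi_\lambda$ is the $S_n$-character of this
space (the \textit{cocharacter}), and $l_n(\V)=\sum_{\lambda\vdash n}m_\lambda$
is the \textit{colength};

$\lambda'$ is the partition conjugate to $\lambda\vdash n$, and
$d(\lambda)=n-\max(\lambda_1,\lambda_1')$.

A variety has \textit{polynomial growth} if its codimensions are bounded by a
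polynomial in $n$. It has \textit{almost polynomial growth} if this fails for the
variety itself and holds for each proper subvariety.

A.R.~Kemer [1], [2] proved that a variety of associative algebras has polynomial
growth exactly when it contains neither $UT_2$ nor $G$, and also exactly when
$n-\lambda_1$ is bounded on its cocharacter. A third equivalent condition,
boundedness of the colengths, was found in [3]. These results are presented in
[4, Chapter 7].

Outside the associative class the picture is more complicated. For Lie algebras,
S.P.~Mishchenko found all solvable varieties of almost polynomial growth (see
[5]). Varieties generated by finite-dimensional special Jordan algebras were
treated in [6]. General nonassociative algebras can have intermediate growth,
although finite-dimensional ones cannot [7]. For alternative algebras, the
closest earlier result known to us is due to A.~Giambruno, I.P.~Shestakov and
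M.V.~Zaicev [8]: the exponent of the codimension growth of a finite-dimensional
algebra exists and is an integer. Finite-dimensional algebras do not account for
all the nonassociative phenomena here. For example, G.V.~Dorofeev's solvable
nonnilpotent alternative algebra [9] has no finite-dimensional counterpart.

In this paper we solve the problem of describing polynomial growth for arbitrary
varieties of alternative algebras. There are five sections.

In \S1 we construct the algebra $Q$. It is a split null extension of a
commutative algebra. The bimodule that we use is a unital form of the one by
which I.P.~Shestakov [10] obtained solvable nonnilpotent algebras from
superalgebras.

In \S2 we prove that a solvable ideal contained in the commutator ideal is
nilpotent (Theorem 1). This is related to S.V.~Pchelintsev's theorem [11] that
the square of a solvable alternative algebra is nilpotent. Combining Theorem 1
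with the theorems on radicals from [12] and [13], we describe the varieties with
nilpotent commutator ideal (Theorem 2). The associative case of Theorem 2 belongs
to Kemer's theory of nonmatrix varieties [14].

In \S3 we study bimodules over commutative algebras. In \S4 we decompose
finite-dimensional superbimodules into weight spaces and determine which weights
can occur together in a nonzero product (Theorem 3).

\S5 contains the main result, Theorem 4. A variety has polynomial growth if and
only if it contains none of $UT_2$, $G$, $Q$. This is also equivalent to the
boundedness of $d(\lambda)$ on the cocharacter, and to the boundedness of the
colengths.

\section{The algebra $Q$}

\subsection{Identities of alternative algebras and bimodules.}

The associator of an alternative algebra is skew-symmetric, and a product of two
ideals is an ideal. We need the following standard identities (see [15]):
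\begin{gather}
(uv)w=u(v\circ w)-(uw)v,\qquad w(uv)=(w\circ u)v-u(wv),\label{alt}\\
(a,ab,c)=(a,b,c)a,\qquad (a,ba,c)=a(a,b,c),\label{mouf}\\
(a\circ b,c,d)=a\circ(b,c,d)+b\circ(a,c,d),\label{jord}\\
6(a,b,c)=[[a,b],c]+[[b,c],a]+[[c,a],b],\label{jac}\\
[ab,c]=a[b,c]+[a,c]b+3(a,b,c).\label{leib}
\end{gather}
By \eqref{jac}, the algebra $A/I(A)$ is both commutative and associative.

Let $M$ be a bimodule over an alternative algebra $B$. Operators are written on
the right:
$$mR_a=ma,\quad mL_a=am,\quad D_a=R_a-L_a,\quad m\Delta_{a,b}=(m,a,b).$$
The split null extension $B\oplus M$ is alternative exactly when $\Delta_{a,b}$
is skew-symmetric in $a,b$ and
\begin{equation}\label{bim}
R_aR_b=R_{ab}+\Delta_{a,b},\quad L_aL_b=L_{ba}+\Delta_{a,b},\quad
[L_a,R_b]=-\Delta_{a,b}.
\end{equation}
Only such bimodules are considered below.

\subsection{Construction of the algebra $Q$.}

The matrices
$\rho=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
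$\sigma=\left(\begin{smallmatrix}1&-1\\0&-1\end{smallmatrix}\right)$ satisfy
\begin{equation}\label{cliff}
\rho^2=\sigma^2=1,\qquad \rho\sigma+\sigma\rho=-1.
\end{equation}
They generate $M_2(K)$. An algebra defined by \eqref{cliff} has dimension at most
4, so these are defining relations of $M_2(K)$.

Let $G^+$ be the space $G$ with the product $\frac12\,x\circ y$. This algebra is
commutative and associative, and its subspace $G_1$ is an ideal with zero square.
Let $M=G\oplus G$ be the space of rows of length 2. For $x=a+b$, where
$a\in G_0$ and $b\in G_1$, define $R_x$ and $L_x$ as right multiplications of $M$
by the following matrices over $G$:
$$R_x=a+b\rho,\qquad L_x=a+b\sigma.$$
For $y=a'+b'$, relations \eqref{cliff} give \eqref{bim} with $\Delta_{x,y}=bb'$.
Hence the split null extension
$$Q=G^+\oplus M$$
is a unital alternative algebra, and it is not associative.

\begin{lemma}\label{l:Q}
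a) $I(Q)^2=0$, and $Q$ satisfies $[[[y,x],x],x]=0$.

b) $c_n(\var Q)\ge 2^{n-1}$.

c) The colengths of $\var Q$ are unbounded, and $d(\lambda)$ is unbounded on its
cocharacter.
\end{lemma}

\begin{proof}
a) We have $I(Q)\subseteq M$ and $D_x^2=b^2(\rho-\sigma)^2=0$.

b) For $S\subseteq\{1,\dots,n-1\}$ put $f_S=x_nT_1\cdots T_{n-1}$, where
$T_i=D_{x_i}$ for $i\in S$ and $T_i=R_{x_i}$ otherwise. Substitute
$x_n=(1,0)\in M$, $x_i=e_i$ for $i\in S'$, and $x_i=1$ for the other $i$. The
value of $f_S$ is zero unless $S\subseteq S'$. It is nonzero for $S=S'$, since
$(\rho-\sigma)^2=3$. So the $f_S$ are linearly independent.

c) Let $i+j=n-1$ with $i,j\ge1$, and take $|S|=j$. Alternate $f_S$ in the
variables indexed by $S$ and symmetrize it in the other $i$ variables different
from $x_n$. The substitution with $S'=S$ shows that the result is not an identity
of $Q$. By Pieri's rule, the restriction of the cocharacter to $S_{n-1}$ contains
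one of the hooks $(i+1,1^{j-1})$, $(i,1^j)$. Thus it contains at least $(n-2)/2$
different hooks. The restriction of an irreducible character contains at most two
hooks, so $l_n\ge(n-2)/4$. For $j=\lfloor n/2\rfloor$ we obtain a diagram with
$m_\lambda\ne0$ and $d(\lambda)\ge n/2-2$.
\end{proof}

\begin{remark}
Statements b) and c) also hold for $G$ and $UT_2$. Their codimensions are
$2^{n-1}$ and $2^{n-1}(n-2)+2$. The cocharacter of $G$ contains every hook, and
that of $UT_2$ contains every diagram with two rows (see [4]).
\end{remark}

\section{Nilpotency of the commutator ideal}

\subsection{A lemma on ideals with zero square.}

\begin{lemma}\label{l:zero}
Let $N$ be an ideal of an alternative algebra $B$ such that $N^2=0$ and
$N\subseteq I(B)$, and let $M$ be a $B$-bimodule. Let $\U$ be the unital algebra
of operators on $M$ generated by all $R_a,L_a$. Then the operators $R_c,L_c$ with
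$c\in N$ generate a nilpotent ideal of $\U$.
\end{lemma}

\begin{proof}
We work in the ordinary tensor product $\U\otimes G$ and extend $R$, $L$,
$\Delta$ to $B\otimes G$ by $R_{a\otimes g}=R_a\otimes g$,
$L_{a\otimes g}=L_a\otimes g$,
$\Delta_{a\otimes g,b\otimes h}=\Delta_{a,b}\otimes gh$. For
$\theta,\eta\in N\otimes G_1$, relations \eqref{bim} give
\begin{equation}\label{odd}
R_\theta R_\eta=L_\theta L_\eta=\Delta_{\theta,\eta}=\Delta_{\eta,\theta},
\qquad L_\theta R_\eta+R_\eta L_\theta=-\Delta_{\theta,\eta}.
\end{equation}
Fix $\theta$ and put $R=R_\theta$, $L=L_\theta$, $\delta=R^2=L^2$. For $x\in B$
put $\beta_x=\Delta_{x,\theta}$. Then
\begin{equation}\label{mixed}
\begin{gathered}
R_xR=R_{x\theta}+\beta_x,\qquad RR_x=R_{\theta x}-\beta_x,\\
L_xL=L_{\theta x}+\beta_x,\qquad LL_x=L_{x\theta}-\beta_x,\qquad
[R,L_x]=\beta_x.
\end{gathered}
\end{equation}
By \eqref{odd}, $R$ commutes with $R\circ R_x=R_{x\circ\theta}$, so $\delta$
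commutes with $R_x$. In the same way it commutes with $L_x$. Being even, $\delta$
is central in $\U\otimes G$. By linearization, so are all the elements
$\Delta_{\theta,\eta}$. In particular,
$$\alpha_x=\Delta_{\theta,x\theta},\qquad
\kappa_x=\Delta_{\theta,\theta x}-\alpha_x$$
are central. Multiplying the first four equalities \eqref{mixed} by $R$ or $L$,
we get
\begin{gather*}
\delta R_x=\alpha_x+\beta_xR=\alpha_x+\kappa_x-R\beta_x,\\
\delta L_x=\alpha_x+\kappa_x+\beta_xL=\alpha_x-L\beta_x.
\end{gather*}
Hence $\beta_x\circ R=\kappa_x$ and $\beta_x\circ L=-\kappa_x$. The fifth
equality now gives
$$\delta\beta_x=R\beta_xL-\beta_xLR=\kappa_xL-\beta_x(R\circ L)
=\kappa_xL+\delta\beta_x.$$
So $\kappa_xL=0$, and $\delta$ annihilates the ideal generated by all $\kappa_x$.
Congruences below are taken modulo this ideal. We have
$$\delta R_x\equiv\alpha_x+\beta_xR,\qquad \delta L_x\equiv\alpha_x+\beta_xL,
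\qquad \beta_x\circ R\equiv\beta_x\circ L\equiv0.$$
Therefore, for $x,y\in B$,
$$\delta^2(R_{xy}-L_{yx})=\delta^2(R_xR_y-L_xL_y)\equiv
(\alpha_x\beta_y+\alpha_y\beta_x)(R-L).$$
The right side is symmetric in $x,y$. For $z=[x,y]$ it follows that
$$0\equiv\delta^2(R_z+L_z)\equiv\delta\bigl(2\alpha_z+\beta_z(R+L)\bigr).$$
Take the commutator with $R$. Since $(R+L)\circ R=\delta$, we obtain
$\delta^2\beta_z\equiv0$, and then $\delta^2\alpha_z\equiv0$. Thus
$\delta^3R_z\equiv\delta^3L_z\equiv0$, whence
$$\delta^4R_z=\delta^4L_z=0.$$

By \eqref{bim}, the elements $z\in B$ with this property form an ideal. This
ideal contains $I(B)$ and hence $N$. Consequently $R^9=\delta^4R=0$. Take
$\theta=\sum_{i=1}^9c_i\otimes e_i$. The operators $R_c$, $c\in N$, anticommute,
so $R_{c_1}\cdots R_{c_9}=0$. Hence any product of five operators
$\Delta_{c,c'}=R_cR_{c'}$ with $c,c'\in N$ is zero. These operators are central
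in $\U$, as we see by taking $\theta=c\otimes e_1+c'\otimes e_2$.

Let $\mathcal N$ be the span of all $R_c,L_c$ with $c\in N$. By \eqref{bim},
$\mathcal N^3\subseteq\sum\Delta_{c,c'}\mathcal N$, so $\mathcal N^{11}=0$.
Finally, $\Delta_{x,c}=R_xR_c-R_{xc}\in\U\mathcal N$, and \eqref{bim} shows that
$\mathcal N\U\subseteq\U\mathcal N$. Thus $(\U\mathcal N\U)^{11}=0$.
\end{proof}

\subsection{Nilpotency theorems.}

\begin{theorem}\label{th:solv}
Every solvable ideal $N$ of an alternative algebra $B$ with $N\subseteq I(B)$ is
nilpotent.
\end{theorem}

\begin{proof}
We claim that every $B$-bimodule has a finite chain of subbimodules whose factors
are annihilated by $N$. Let $N'$ be the last nonzero term of the derived series
of $N$. It is an ideal of $B$ with zero square. Lemma \ref{l:zero} gives a finite
chain whose factors are bimodules over $B/N'$, and the claim follows by induction
on the derived length.

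Apply the claim to the regular bimodule. For some $t$, every product of $t$
operators of multiplication by elements of $N$ is zero. Every product of $2^t$
elements of $N$ contains such a sequence of multiplications, so $N$ is nilpotent.
\end{proof}

The next theorem uses the following known results in characteristic 0. An
alternative algebra is called a \textit{PI-algebra} if it satisfies an identity
that fails in some associative algebra.

\begin{enumerate}
\item[(A)] The quasiregular radical of the free alternative algebra of countable
rank is nilpotent (E.I.~Zelmanov and I.P.~Shestakov [12]).
\item[(B)] The upper nilradical of a finitely generated alternative PI-algebra is
nilpotent (I.P.~Shestakov [13]).
\item[(C)] A prime alternative algebra is associative or is a central order in a
Cayley--Dickson algebra. A semiprime alternative algebra is a subdirect product
of prime ones (see [15]).
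\item[(D)] If a variety of associative algebras does not contain $G$, then the
diagrams of its cocharacter have a bounded number of rows (A.R.~Kemer; see
[4, \S7.1]).
\end{enumerate}

\begin{theorem}\label{th:nilp}
Let $F$ be the free algebra of countable rank of a variety $\V$. The ideal $I(F)$
is nilpotent if and only if $\V$ contains neither $M_2(K)$ nor $G$.
\end{theorem}

\begin{proof}
The commutator ideals of $M_2(K)$ and $G$ are not nilpotent, so the condition is
necessary. Suppose that it holds. Let $\mathbb O$ be the split Cayley--Dickson
algebra. Let $\V_1$ consist of the associative algebras in $\V$, and let
$\V_2=\V\cap\var\mathbb O$.

The cocharacters of $\V_1$ and $\V_2$ have a bounded number of rows, by (D) and
because $\dim\mathbb O=8$. Hence each $\V_i$ is generated by a finitely generated
PI-algebra $B$. By (C) and Posner's theorem, a noncommutative prime quotient of
$B$ would generate a variety containing $M_2(K)$. So all prime quotients are
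commutative, and $I(B)$ lies in the upper nilradical. By (B) it is nilpotent.
Since the equality $I(B)^k=0$ is expressed by identities, it holds for some $k$
in all algebras of $\V_1$ and $\V_2$.

In the free alternative algebra, let $J_1$ be the associator ideal and $J_2$ the
ideal of identities of $\mathbb O$. By (C), every prime ideal contains $J_1$ or
$J_2$. So $J_1J_2$ lies in the radical and is nilpotent by (A). The ideal
$I(F)^k$ lies in the images of both $J_1$ and $J_2$ in $F$. Its square is
therefore nilpotent, so $I(F)$ is solvable. It remains to apply
Theorem~\ref{th:solv}.
\end{proof}

\section{Bimodules over commutative algebras}

\subsection{Preliminary lemmas.}

\begin{lemma}\label{l:comm}
In a bimodule over a commutative associative algebra the following hold:

a) $2R_{ab}=R_a\circ R_b$, $2L_{ab}=L_a\circ L_b$ and
$[R_a,R_b]=[L_a,L_b]=2\Delta_{a,b}$;

b) the operators $\Delta_{a,b}$ commute with all $R_c$ and $L_c$;

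c) the products $\Delta_{a,b}D_c$ and $\Delta_{a,b}\Delta_{c,d}$ are
skew-symmetric in all their arguments, and $\Delta_{b,c}D_a^2=0$.
\end{lemma}

\begin{proof}
Part a) follows from \eqref{bim}. Identities \eqref{mouf} give
$$L_a\Delta_{a,b}=\Delta_{a,b}R_a=\Delta_{a,ab}=\Delta_{a,ba}
=\Delta_{a,b}L_a=R_a\Delta_{a,b}.$$
Hence $\Delta_{a,b}D_c$ and $2[\Delta_{a,b},R_c]=[[R_a,R_b],R_c]$ are
skew-symmetric in $a,b,c$. By the Jacobi identity the second expression is zero.
The same argument applies to $L_c$, which proves b).

We have $\Delta_{a,b}D_a=0$ and $[D_a,D_c]=6\Delta_{a,c}$. Together with b), this
gives $\Delta_{a,b}\Delta_{a,c}=0$ and
$\Delta_{b,c}D_a^2=\Delta_{a,b}D_cD_a=0$.
\end{proof}

\begin{lemma}\label{l:gen}
If an alternative algebra $A$ is generated by a set $X$, then $I(A)$ is generated
as an ideal by the elements $[x,y]$ with $x,y\in X$.
\end{lemma}

\begin{proof}
We may assume that the generators commute. We show by induction on the total
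degree that all associators and commutators of monomials vanish. For associators
of generators use \eqref{jac}. For an associator $(ab,c,d)$ use \eqref{jord},
since $ab=ba$ by induction. Commutators of the same degree then vanish by
\eqref{leib}.
\end{proof}

\subsection{The cocharacter lies in a hook.}

Let $F$ be a relatively free algebra on a set $X$, and put $I=I(F)$. By
Lemmas~\ref{l:comm}\,a) and \ref{l:gen}, the space $I^j/I^{j+1}$ is spanned by
products of $j$ elements of the form
\begin{equation}\label{span}
[x,y]T,\qquad x,y\in X,
\end{equation}
where $T$ is a word in the operators $R_z,L_z$, $z\in X$.

\begin{lemma}\label{l:hook}
If $I(A)^k=0$ for all $A\in\V$, then $m_\lambda\ne0$ implies
$\lambda_{2k+1}\le2k$.
\end{lemma}

\begin{proof}
Let $W$ be the span of $X$, and regard $F$ as a $GL(W)$-module. Let $\U$ be the
algebra of multiplication operators on $I/I^2$. By Lemma \ref{l:comm}, the
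operators $\Delta_{x,y}$ generate a central subalgebra that is a quotient of the
even part of $\Lambda(W)$. Filter $\U$ by the degree in $R_z,L_z$ over this
subalgebra. The associated graded space is a quotient of
$S(W)\otimes S(W)\otimes\Lambda^{\rm even}(W)$.

The module $I/I^2$ is a quotient of $\Lambda^2(W)\otimes\U$, and $I^j/I^{j+1}$ is
a quotient of a sum of copies of $(I/I^2)^{\otimes j}$. Also, $F/I$ is a quotient
of a submodule of $S(W)$. Thus every irreducible constituent of $F$ occurs in a
tensor product of at most $2k$ symmetric and at most $2k$ exterior powers of $W$.
Pieri's rule completes the proof.
\end{proof}

\section{Weights of finite-dimensional superbimodules}

In this section $K$ is algebraically closed, and $\V$ is a variety that contains
neither $UT_2$ nor $Q$.

\subsection{The notion of weight.}

A superalgebra $A=A_0\oplus A_1$ is a \textit{$\V$-superalgebra} if its Grassmann
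envelope $G_0\otimes A_0+G_1\otimes A_1$ lies in $\V$. We put $mR_a=ma$ and
$mL_a=(-1)^{|a||m|}am$. All the multilinear relations obtained above then remain
valid with the usual sign rule.

Consider a $\V$-superalgebra $H=C\oplus J$, where $C$ is a supercommutative
associative subalgebra and $J$ is a finite-dimensional ideal. For
$\theta,\eta\in C_1$, relations \eqref{bim} and Lemma \ref{l:comm} give
\begin{equation}\label{super}
R_\theta^2=L_\theta^2=-R_\theta\circ L_\theta=\Delta_{\theta,\theta},\qquad
\Delta_{\theta,\eta}=\Delta_{\eta,\theta},\qquad
\Delta_{\theta,\eta}^2=\Delta_{\theta,\theta}\Delta_{\eta,\eta}.
\end{equation}
Here and below, $\circ$ between operators is the ordinary anticommutator.

The even operators among $L_a$, $R_a$, $\Delta_{a,b}$ span a nilpotent Lie
algebra of operators on $J$. Its adjoint action on each $L_c$ and $R_c$,
$c\in C$, is nilpotent. So $J$ is the direct sum of generalized weight spaces for
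this Lie algebra, and these are graded $C$-subbimodules. We record a
\textit{weight} as a triple $(l,r,q)$. Here $l(a)$ and $r(a)$ are the eigenvalues
of $L_a$ and $R_a$ for $a\in C_0$, and $q(\theta)$ is the eigenvalue of
$\Delta_{\theta,\theta}$. The triple determines the weight, since $\Delta_{a,b}$
has zero square when $a$ is even.

By Lie's theorem and Lemma \ref{l:comm}\,a), the functions $l$ and $r$ are
homomorphisms $C_0\to K$, possibly zero. Extended by zero to $C_1$, they are
homomorphisms of $C$. By \eqref{super}, the quadratic form $q$ is the square of a
linear form. If $q\ne0$, then $l=r$, because $\Delta_{\theta,\theta}D_a^2=0$.

\begin{lemma}\label{l:weights}
Every nonzero weight of $J$ has one of the forms
$$(\chi,0,0),\quad(0,\chi,0),\quad(\chi,\chi,0),\quad(0,0,q).$$
\end{lemma}

\begin{proof}
Let $M$ be an irreducible graded subbimodule of the weight space of $(l,r,q)$.
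The split null extension $C\oplus M$ embeds in
$H\otimes K[\varepsilon]/(\varepsilon^2)$, so it is a $\V$-superalgebra. A
homogeneous nilpotent operator that supercommutes with all $L_c,R_c$ is zero on
$M$. Hence $\Delta_{a,b}=0$ for $a\in C_0$, and then $L_a=l(a)$ and $R_a=r(a)$ on
$M$.

We shall use the following observation. A multilinear polynomial is an identity
of a split null extension if and only if it vanishes on the base algebra and
under all substitutions with exactly one argument in the bimodule.

Suppose that $q=0$ and that $l,r$ are distinct and nonzero. By \eqref{super}, all
the operators $\Delta$ vanish on $M$, and then so do all $L_\theta,R_\theta$.
Thus $\dim M=1$. The quotient of $C\oplus M$ by $\ker l\cap\ker r$ is $UT_2$, with
$e_{12}$ even or odd. By the observation, in both cases its Grassmann envelope has
the same identities as $UT_2$. This is a contradiction.

Suppose that $q\ne0$ and $l=r\ne0$. Choose $a\in C_0$ and $\theta\in C_1$ with
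$l(a)=q(\theta)=1$. Modulo the annihilator of $M$ in $C$, the element $a$ is a
unit. So $K1\oplus K\theta\oplus M$ is a $\V$-superalgebra. Its Grassmann envelope
$Q'$ is a split null extension of $G^+$.

Take a multilinear polynomial. Substitute an element of the bimodule for one
variable, and homogeneous elements $g_1,\dots,g_{n-1}\in G^+$ for the others. In
$Q$ the value is obtained by applying an operator
$g_1\cdots g_{n-1}\,w(\rho,\sigma)$. Here the associative polynomial $w$ depends
only on the given polynomial, the chosen variable and the parities of the $g_i$.
In $Q'$ the corresponding operator is
$g_1\cdots g_{n-1}\otimes w(R_\theta,L_\theta)$. The pair $R_\theta,L_\theta$
satisfies \eqref{cliff}, and $M_2(K)$ is simple. Hence $w(R_\theta,L_\theta)=0$
implies $w(\rho,\sigma)=0$. So $Q\in\var Q'\subseteq\V$, again a contradiction.
\end{proof}

\begin{definition*}
The \textit{colour} of each of the first three weights in Lemma \ref{l:weights}
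is the homomorphism $\chi$. The colour of $(0,0,q)$ is the set $\{q,-q\}$.
\end{definition*}

Let $J^\gamma$ be the sum of the weight spaces of colour $\gamma$, and let $J^0$
be the space of weight zero.

\subsection{Products of weight spaces.}

\begin{lemma}\label{l:prod}
For distinct colours $\gamma,\gamma'$ we have
$$J^\gamma J^{\gamma'}=0,\qquad J^\gamma J^0+J^0J^\gamma\subseteq J^\gamma,
\qquad J^\gamma J^\gamma\subseteq J^\gamma+J^0.$$
\end{lemma}

\begin{proof}
Let $M_1,M_2$ be weight spaces with weights $(l_i,r_i,q_i)$. Define maps
$\mu,\mu'\colon M_1\otimes M_2\to J$, written on the right, by
$$(u\otimes v)\mu=uv,\qquad (u\otimes v)\mu'=(-1)^{|u||v|}vu.$$
Fix a homogeneous $a\in C$, and let $R_i,L_i$ denote the action of $R_a,L_a$ on
the $i$th factor of the graded tensor product. Identities \eqref{alt} take the
form
\begin{equation}\label{push}
\mu R_a=(R_2+L_2-R_1)\mu,\qquad \mu L_a=(L_1+R_1-L_2)\mu.
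\end{equation}
The same formulas with the indices interchanged hold for $\mu'$.

If $a=\theta$ is odd, then operators acting on different factors anticommute. Put
$\delta_i=R_i^2$. By \eqref{super}, $(R_2+L_2-R_1)^2=\delta_1+\delta_2$. It
follows that $M_1M_2$ is either zero or has weight
\begin{equation}\label{sum}
(l_1+r_1-l_2,\ \ l_2+r_2-r_1,\ \ q_1+q_2).
\end{equation}
We compare this triple with Lemma \ref{l:weights}.

Suppose that the colours are distinct homomorphisms $\chi_1,\chi_2$. They are
linearly independent, so the first two entries of \eqref{sum} are nonzero and
distinct. Hence $M_1M_2=0$. If one colour is $\chi$ and the other is $\{q,-q\}$,
then the third entry and one of the first two are nonzero, and again $M_1M_2=0$.

If both colours equal $\chi$, then \eqref{sum} is zero or has colour $\chi$,
since $\chi$ is the only nonzero homomorphism proportional to $\chi$. If exactly
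one of the two weights is zero, then \eqref{sum} is nonzero and has the colour of
the other weight.

There remain the weights $(0,0,q_1)$ and $(0,0,q_2)$ with $q_1,q_2\ne0$. If
$q_1+q_2=0$, then the colours agree and $M_1M_2\subseteq J^0$. Otherwise we show
that $\mu=0$. Choose $a=\theta$ at which $q_1$, $q_2$ and $q_1+q_2$ are all
nonzero. The central operators $\delta_1$, $\delta_2$ and
$\delta=\delta_1+\delta_2$ are then invertible. Put
$$p=L_2-R_1,\quad p'=R_2-L_1,\quad h=L_1+R_2,\quad h'=R_1+L_2.$$
The identity $(u,a,v)=-(v,a,u)$ says that $p\mu=p'\mu'$. Multiplying by
$R_\theta+L_\theta$ and using \eqref{push}, we get $ph\mu=p'h'\mu'$. By
\eqref{super},
$$p^2=p'^2=\delta,\qquad p\circ h=p'\circ h'=\delta_1-\delta_2.$$
Thus $\delta\,ph=((\delta_1-\delta_2)p-\delta h)p$, and likewise for $p',h'$.
With $D_i=R_i-L_i$ we obtain
$$0=\bigl((\delta_1-\delta_2)(p-p')-\delta(h-h')\bigr)p\mu
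=2(\delta_2D_1-\delta_1D_2)\,p\mu.$$
Since $D_i^2=3\delta_i$, the square of $\delta_2D_1-\delta_1D_2$ is the
invertible operator $3\delta_1\delta_2\delta$. The operator $p$ is also
invertible, so $\mu=0$.
\end{proof}

\begin{theorem}\label{th:colour}
A product of elements of $J$, with any bracketing, is zero if two of its factors
lie in $J^\gamma$ and $J^{\gamma'}$ with $\gamma\ne\gamma'$.
\end{theorem}

\begin{proof}
Put $\widehat J^\gamma=J^\gamma+J^\gamma J^\gamma$. Let $u,v\in J^\gamma$, and
consider the products $(uv)w$ and $w(uv)$. By \eqref{alt} and Lemma
\ref{l:prod}, they lie in $J^\gamma J^\gamma$ if $w\in J^0$. They vanish if $w$
annihilates $J^\gamma$, in particular if $w\in J^{\gamma'}$. For $w\in J^\gamma$
they lie in $\widehat J^\gamma$, because $uv\in J^\gamma+J^0$.

Hence $\widehat J^\gamma$ is an ideal of $J$ annihilated by $J^{\gamma'}$. By
symmetry, every $w\in\widehat J^{\gamma'}$ annihilates $J^\gamma$, and therefore
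also $\widehat J^\gamma$. In the given product, the smallest subproduct
containing both distinguished factors is a product of elements of
$\widehat J^\gamma$ and $\widehat J^{\gamma'}$. So it is zero.
\end{proof}

\section{Varieties of polynomial growth}

\subsection{A lemma on multihomogeneous components.}

Let $X_0$ consist of $s$ even variables and $X_1$ of $s$ odd variables. Let $F$
be the free $\V$-superalgebra on $X=X_0\cup X_1$, and let $F_\alpha$ be its
component of multidegree $\alpha$. We write $|\alpha|_0$ and $|\alpha|_1$ for the
total degrees in $X_0$ and $X_1$.

Call a multigraded space $N$ \textit{thin} if there is a constant $c$ such that
$\dim N_\alpha\le c$ for all $\alpha$, and $N_\alpha=0$ whenever both
$|\alpha|_0>c$ and $|\alpha|_1>c$. This property is preserved by shifts of the
grading, subquotients and extensions.

\begin{lemma}\label{l:thin}
If $K$ is algebraically closed and $\V$ contains none of $UT_2$, $G$, $Q$, then
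$F$ is thin for every $s$.
\end{lemma}

\begin{proof}
Since $UT_2\subset M_2(K)$, Theorem \ref{th:nilp} applies to $\V$. Passing to the
Grassmann envelope, we see that the ideal $I$ of $F$ generated by the
supercommutators is nilpotent. The supercommutative algebra $C=F/I$ is thin. So
it suffices to consider one space $I^j/I^{j+1}$ with $j\ge1$.

\textit{Step 1: additional variables.} Choose variables $u_1,\dots,u_j$ of
arbitrary fixed parities, and take the free $\V$-superalgebra on
$X\cup\{u_1,\dots,u_j\}$. Factor out the supercommutators of elements of $X$ and
all monomials in which some $u_i$ is repeated. By Lemma \ref{l:gen}, the quotient
is $H=C\oplus J$, where $J$ is the ideal generated by the $u_i$. Let $N$ be its
component of degree one in every $u_i$, graded by multidegree in $X$.

The graded algebra $C\oplus I/I^2\oplus I^2/I^3\oplus\cdots$ is a
$\V$-superalgebra. Substituting for the $u_i$ the classes of supercommutators of
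generators therefore gives well-defined maps $N\to I^j/I^{j+1}$. There are
finitely many choices of parities and substitutions, and by \eqref{span} the
images span $I^j/I^{j+1}$. So it suffices to prove that $N$ is thin.

\textit{Step 2: a module structure.} Let $Z$ run over the even operators
\begin{equation}\label{ops}
L_x,\ R_x\quad(x\in X_0),\qquad \Delta_{\theta,\eta}\quad(\theta,\eta\in X_1),
\end{equation}
and the operators $\Delta_{x,y}$ with $x,y\in X_0$. The substitution
$u_i\mapsto u_iZ$ defines an endomorphism of $H$, and hence a linear operator
$Z^{(i)}$ on $N$. Operators with different $i$ commute. Let $\mathcal Z$ be the
unital algebra generated by all the $Z^{(i)}$.

By \eqref{alt} and Lemma \ref{l:comm}\,a), the space $N$ is spanned by products,
in some order and bracketing, of elements $u_1T_1,\dots,u_jT_j$. Here the $T_i$
are words in the operators of multiplication by elements of $X$. By Lemma
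\ref{l:comm} and \eqref{super}, each such word is a linear combination of
expressions $T'T''$. In these, $T'$ is a word in the operators $Z$, and $T''$ is
a product of distinct members of the finite set
$$\{L_\theta,\ R_\theta,\ \Delta_{x,\theta}\mid x\in X_0,\ \theta\in X_1\}.$$
Hence $N$ is a finitely generated $\mathcal Z$-module.

The finitely many operators $\Delta^{(i)}_{x,y}$ with $x,y\in X_0$ are central in
$\mathcal Z$ and have zero square. They generate a nilpotent ideal
$\mathfrak n$. Each $\mathfrak n^aN/\mathfrak n^{a+1}N$ is a quotient of a finite
sum of shifts of $\overline N=N/\mathfrak nN$, so it suffices to consider
$\overline N$. The algebra $\mathcal Z/\mathfrak n$ is commutative. Thus
$\overline N$ is a finitely generated multigraded module over the polynomial ring
$\Phi$ in the symbols $Z^{(i)}$, with $Z$ as in \eqref{ops}.

\textit{Step 3: the support.} Let $z\colon\Phi\to K$ be a point of the support of
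$\overline N$, so that $\overline N/(\ker z)\overline N\ne0$. Let
$H_z=C\oplus J_z$ be the quotient of $H$ by the relations
$$u_iZ=z(Z^{(i)})\,u_i\ \text{ for $Z$ as in \eqref{ops}},\qquad
u_i\Delta_{x,y}=0\ \text{ for }x,y\in X_0.$$
Its component of degree one in every $u_i$ is exactly
$\overline N/(\ker z)\overline N$. The spanning argument of Step 2, applied to
each subset of the $u_i$, shows that $J_z$ is finite-dimensional.

Decompose each $u_i$ in $J_z$ into weight components. On the weight space of each
nonzero component, $Z$ has the eigenvalue $z(Z^{(i)})$. Some product of the
elements $u_iT_i$ is nonzero in $H_z$, and weight spaces are subbimodules. So we
can choose one of these weight spaces for each $i$ in such a way that some
product of the chosen spaces is nonzero. By Theorem \ref{th:colour}, all the
nonzero weights among them have the same colour.

Consequently $z$ factors through one of the following multigraded homomorphisms
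$\varphi$ from $\Phi$ to an ordinary polynomial ring, $K[t_x\mid x\in X_0]$ or
$K[t_\theta\mid\theta\in X_1]$:
\begin{align*}
&L_x^{(i)}\mapsto\epsilon_it_x,\quad R_x^{(i)}\mapsto\epsilon_i't_x,\quad
\Delta^{(i)}_{\theta,\eta}\mapsto0
&&(\epsilon_i,\epsilon'_i\in\{0,1\}),\\
&L_x^{(i)}\mapsto0,\quad R_x^{(i)}\mapsto0,\quad
\Delta^{(i)}_{\theta,\eta}\mapsto\epsilon_it_\theta t_\eta
&&(\epsilon_i\in\{0,1,-1\}).
\end{align*}
There are finitely many such $\varphi$. By the Nullstellensatz, a power of the
product of their kernels annihilates $\overline N$. So $\overline N$ has a finite
multigraded filtration whose factors are finitely generated modules over the
rings $\varphi(\Phi)$. Each of these rings is thin, and hence so is
$\overline N$.
\end{proof}

\subsection{The growth theorem.}

\begin{theorem}\label{th:main}
For a variety $\V$ of alternative algebras over a field of characteristic 0, the
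following conditions are equivalent:

a) $\V$ has polynomial growth;

b) $\V$ contains none of the algebras $UT_2$, $G$, $Q$;

c) the numbers $d(\lambda)$ with $m_\lambda\ne0$ are bounded;

d) the colengths $l_n(\V)$ are bounded.
\end{theorem}

\begin{proof}
Each of a), c), d) implies b), by Lemma \ref{l:Q} and the remark after it.
Conditions c) and d) together imply a), since
$\chi_\lambda(1)\le n^{d(\lambda)}$. It remains to deduce c) and d) from b). None
of these conditions changes under extension of scalars, so we may assume that $K$
is algebraically closed.

We use the standard relation between the cocharacter and the free superalgebra
(see [16]):
$$\dim F_\alpha=\sum_\lambda m_\lambda k_{\lambda\alpha}.$$
Here $k_{\lambda\alpha}$ is the multiplicity of $\chi_\lambda$ in the character
induced from the Young subgroup of type $\alpha$, with trivial characters for the
even variables and sign characters for the odd ones.

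By Theorem \ref{th:nilp} and Lemma \ref{l:hook}, there is an $s$ such that
$\lambda_{s+1}\le s$ whenever $m_\lambda\ne0$. For such a $\lambda$, let the even
entries of $\alpha$ be $\lambda_1,\dots,\lambda_s$, and let the odd entries be
the column lengths of the rest of the diagram. Then $k_{\lambda\alpha}\ge1$,
$|\alpha|_0\ge\lambda_1$ and $|\alpha|_1\ge\lambda_1'-s$. By Lemma \ref{l:thin},
there is a number $h\ge2$ such that every diagram of the cocharacter has at most
$h$ rows or at most $h$ columns.

Apply Lemma \ref{l:thin} again, now with $s=2h$, and let $c$ be the resulting
constant. Consider diagrams $\lambda\vdash n$ with at most $h$ rows, and
multidegrees involving only even variables. The $k_{\lambda\alpha}$ are then
Kostka numbers. If the $s$ entries of $\alpha$ differ by at most one, then all
these diagrams dominate $\alpha$, so $k_{\lambda\alpha}\ge1$. Hence the sum of
their multiplicities is at most $c$.

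Suppose further that $m_\lambda\ne0$. Summing over all even multidegrees of total
degree $n$ and using Weyl's dimension formula, we get
$$\prod_{1\le i<j\le s}\frac{\lambda_i-\lambda_j+j-i}{j-i}\le c(n+1)^{s-1}.$$
The factor with indices $(i,j)$ is at least $\max(1,(\lambda_i-\lambda_j)/s)$,
and $\lambda_1\ge n/h$. If $\lambda_2\ge\lambda_1/2$, then the $s$ factors with
$i\le2$ and $j>h$ are each at least $n/(2hs)$. In this case $n$ is bounded. If
$\lambda_2<\lambda_1/2$, then the $s-1$ factors with $i=1$ are each at least
$n/(2hs)$, and the factor $(2,s)$ is at least $\lambda_2/s$. In this case
$\lambda_2$ is bounded. In both cases $n-\lambda_1\le h\lambda_2$ is bounded.

Multidegrees involving only odd variables give the same two conclusions for the
conjugates of the diagrams with at most $h$ columns. This proves c) and d).
\end{proof}

\begin{corollary}
There are exactly three varieties of alternative algebras of almost polynomial
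growth, namely $\var UT_2$, $\var G$ and $\var Q$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:main}, it is enough to check that none of these varieties
contains another. The algebra $Q$ is not associative. The identity
$[[[y,x],x],x]=0$ holds in $G$ and $Q$ and fails in $UT_2$. The identity
$[x,y][z,t]=0$ holds in $UT_2$ and $Q$ and fails in $G$.
\end{proof}

\begin{corollary}
A variety $\V$ of alternative algebras either has polynomial growth or satisfies
$c_n(\V)\ge2^{n-1}$ for all $n$.
\end{corollary}

This follows from Theorem \ref{th:main}, Lemma \ref{l:Q}\,b) and the remark after
that lemma.

\begin{corollary}
Every variety of solvable alternative algebras, and every variety of alternative
algebras with an identity $x^m=0$, has polynomial growth and bounded colengths.
\end{corollary}

Indeed, each of the algebras $UT_2$, $G$, $Q$ has a unit.

\begin{remark}
In contrast with the associative case, $d(\lambda)$ cannot be replaced by
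$n-\lambda_1$ in Theorem \ref{th:main}. The subalgebra $G_1\oplus M$ of $Q$ is
solvable, so it generates a variety of polynomial growth. The alternation of
$x_nD_{x_1}\cdots D_{x_{n-1}}$ in $x_1,\dots,x_{n-1}$ does not vanish on this
subalgebra. Hence, for every $n$, its cocharacter contains a diagram with at
least $n-1$ rows.
\end{remark}

\section*{References}

\begin{enumerate}
\item A.R. Kemer, T-ideals with power growth of the codimensions are Specht,
\textit{Sibirsk. Mat. Zh.}, \textbf{19}:1 (1978), 54--69.

\item A.R. Kemer, Varieties of finite rank, \textit{Proc. 15th All-Union
Algebraic Conference}, vol. 2, Krasnoyarsk, 1979, 73.

\item S.P. Mishchenko, A. Regev, M.V. Zaicev, A characterization of P.I. algebras
with bounded multiplicities of the cocharacters, \textit{J. Algebra},
\textbf{219} (1999), 356--368.

\item A. Giambruno, M. Zaicev, \textit{Polynomial identities and asymptotic
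methods}, Math. Surveys Monogr., 122, Amer. Math. Soc., Providence, 2005.

\item S.P. Mishchenko, Growth in varieties of Lie algebras, \textit{Russian Math.
Surveys}, \textbf{45}:6 (1990), 27--52.

\item F. Martino, Varieties of special Jordan algebras of almost polynomial
growth, \textit{J. Algebra}, \textbf{531} (2019), 184--196.

\item A. Giambruno, S. Mishchenko, M. Zaicev, Algebras with intermediate growth
of the codimensions, \textit{Adv. in Appl. Math.}, \textbf{37} (2006), 360--377.

\item A. Giambruno, I. Shestakov, M. Zaicev, Finite-dimensional non-associative
algebras and codimension growth, \textit{Adv. in Appl. Math.}, \textbf{47}
(2011), 125--139.

\item G.V. Dorofeev, An example of a solvable but not nilpotent alternative ring,
\textit{Uspekhi Mat. Nauk}, \textbf{15}:3 (1960), 147--150.

\item I.P. Shestakov, Superalgebras and counterexamples, \textit{Siberian Math.
J.}, \textbf{32}:6 (1991), 1052--1060.

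\item S.V. Pchelintsev, Solvability and nilpotency of alternative algebras and
algebras of type $(-1,1)$, \textit{Groups and other algebraic systems with
finiteness conditions}, Nauka, Novosibirsk, 1984, 81--101.

\item E.I. Zelmanov, I.P. Shestakov, Prime alternative superalgebras and
nilpotence of the radical of a free alternative algebra, \textit{Izv. Akad. Nauk
SSSR Ser. Mat.}, \textbf{54}:4 (1990), 676--693.

\item I.P. Shestakov, Finitely generated special Jordan and alternative
PI-algebras, \textit{Mat. Sb.}, \textbf{122}:1 (1983), 31--40.

\item A.R. Kemer, Nonmatrix varieties, \textit{Algebra i Logika}, \textbf{19}:3
(1980), 255--283.

\item K.A. Zhevlakov, A.M. Slin'ko, I.P. Shestakov, A.I. Shirshov, \textit{Rings
that are nearly associative}, Academic Press, New York, 1982.

\item A. Berele, A. Regev, Hook Young diagrams with applications to combinatorics
and to representations of Lie superalgebras, \textit{Adv. in Math.}, \textbf{64}
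(1987), 118--175.
\end{enumerate}

\end{document}
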